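# On Multilinear Forms: Optimal Correlation Bounds for Finite Field Multiplication

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well low-degree polynomials over $\mathbb F_2$ approximate the $d$-linear form $\mathrm{Tr}_d(x)=\mathrm{Tr}(x_1\cdots x_d)$, where $x_j\in\mathbb F_{2^k}$. Bhrushundi, Harsha, Hatami, Kopparty and Kumar proposed this form as an explicit substitute for a random one, and left its correlation with general polynomials open. We show the following for $k\ge C\log d$.

**Bias vs correlation.** The form $\mathrm{Tr}_d$ has correlation at most $(d+2)2^{-k}$ with every polynomial of degree at most $c\sqrt d$. No $d$-linear form, explicit or not, does better by more than a factor $1+O(1/d)$. More generally, in this range of degrees, the correlation of the trace of *any* $\mathbb F_{2^k}$-multilinear form exceeds its bias by at most $3\cdot2^{-k}$.

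Both statements follow from a character sum estimate. For every nontrivial multiplicative character $\chi$, of any order, $\chi(x_1\cdots x_d)$ has correlation $2^{-\Omega(kd/\ell^2)}$ with polynomials of degree $\ell$.

**A threshold at $\sqrt d$.** This range of degrees is essentially best possible. At degree $O(\log^2 d\sqrt{d\log(kd)})$ the correlation of $\mathrm{Tr}_d$ is $1-o(1)$. In particular, the hoped-for bound against all polynomials of degree less than $d$ is false.

## 1 Introduction

This paper concerns two questions that arise from the work of Bhrushundi, Harsha, Hatami, Kopparty and Kumar [BHHKK18] on $d$-linear forms $f:(\mathbb F_2^k)^d\to\mathbb F_2$. We write $n=kd$ for the number of variables, and $\mathrm{Corr}(f,\ell)$ for the largest correlation of $f$ with a polynomial of degree at most $\ell$.

**Explicit forms uncorrelated with polynomials.** A random $d$-linear form satisfies $\mathrm{Corr}(f,\ell)\le 2^{-k(1-o(1))}$ for $\ell<d/2$, provided $d=2^{o(k)}$ [BHHKK18]. The exponent is optimal, because every $d$-linear form has bias at least $1-(1-2^{-k})^{d-1}$. The first question is to find an explicit form with correlation this small.

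The Cauchy–Schwarz method [BNS92, VW08] gives
$$\mathrm{Corr}(f,d-1)\le \mathrm{bias}(f)^{1/2^d}. \tag{1}$$
It loses a constant factor in the exponent for each unit of degree. The method of Razborov and Smolensky [Raz87, Smo87] handles polynomially large degrees, but for a long time it gave only polynomially small bounds.

Recently, Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola [CHLLTV26] proved the bound $2^{-\Omega(n/\ell^2)}$ for an XOR of majorities. Li [Li26] obtained the same bound for an explicit homogeneous polynomial of degree $\ell+1$. Polarizing Li's polynomial gives a $d$-linear form with correlation $2^{-\Omega(k/d^2)}$ against degree $d-1$. This exponent is still far from $k$.

**The field multiplication form.** The candidate put forward in [BHHKK18] is $\langle x_1\cdots x_{d-1},x_d\rangle$, with the product taken in $\mathbb F_{2^k}$. After a change of basis in $x_d$, this is
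$$\mathrm{Tr}_d(x_1,\dots,x_d)=\mathrm{Tr}(x_1\cdots x_d).$$
They showed that its correlation with lower-degree *multilinear forms* is at most $(d-1)2^{-k}$. The second question, which they left open, is whether it also has small correlation with arbitrary polynomials of degree less than $d$.

### 1.1 Our results

Throughout, $q=2^k$, and $c,C$ denote positive absolute constants that may change between statements. Our first result says that, up to degree $c\sqrt d$, no polynomial approximates $\mathrm{Tr}_d$ noticeably better than the zero polynomial does.

**Theorem A.** *Let $k\ge C\log d$ and $1\le\ell\le c\sqrt d$. For every $m$ and every $\mathbb F_q$-multilinear map $F:(\mathbb F_q^m)^d\to\mathbb F_q$,*
$$\mathrm{Corr}(\mathrm{Tr}\,F,\ell)\le \mathrm{bias}(\mathrm{Tr}\,F)+3\cdot2^{-k}.$$
*In particular, $\mathrm{Corr}(\mathrm{Tr}_d,\ell)\le(d+2)2^{-k}$.*

Thus, in this range, $\mathrm{Tr}_d$ is optimal among all $d$-linear forms up to a factor $1+O(1/d)$. We deduce Theorem A from the following estimate.

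**Theorem B.** *Let $d,\ell\ge1$ and $k\ge C\log(2\ell)$. For every nontrivial character $\chi$ of $\mathbb F_q^*$, and every polynomial $P$ of degree at most $\ell$ in the $kd$ input bits,*
$$\Big|\mathop{\mathbb E}_{x\in(\mathbb F_q^*)^d}\chi(x_1\cdots x_d)(-1)^{P(x)}\Big|\le 2^{-ckd/\ell^2}.$$

For $d\ge\ell^2$ the exponent is optimal up to a factor polylogarithmic in $k\ell$ (Remark 4.3). For $d=1$, Kopparty [Kop11] proved an $o(1)$ bound for the cubic and higher residue characters, against degree $k^{\Omega(1)}$. Theorem B is exponentially small and uniform in the order of $\chi$. This uniformity is what makes Theorem A possible.

Our last result describes what happens above degree $\sqrt d$.

**Theorem C.** *Let $d\ge2$.*

1. *If $k\ge C\log d$ and $\sqrt d\le\ell<d$, then $\mathrm{Corr}(\mathrm{Tr}_d,\ell)\le 6\exp(-k\,e^{-C\ell^2/d})$.*
2. *If $0<\varepsilon<1/2$ and $\ell\ge C\log^2 d\,\sqrt{d\log(kd/\varepsilon)}$, then $\mathrm{Corr}(\mathrm{Tr}_d,\ell)\ge1-2\varepsilon$.*

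Suppose, for example, that $k$ and $d$ are polynomially related. Then the correlation is $(1+o(1))d2^{-k}$ up to degree $c\sqrt d$, and it is $1-o(1)$ from degree $C\sqrt d\log^{5/2}d$ on. The question of [BHHKK18] about degree $d-1$ has a negative answer as soon as $d\ge C\log k\,(\log\log k)^4$.

We do not obtain an explicit form that matches the random bound all the way to degree $d/2$. Correlation $2^{-\Omega(k)}$ at any degree $\ell=\omega(\sqrt d)$ would be $2^{-\omega(n/\ell^2)}$, which to our knowledge is not known for any explicit function.

### 1.2 Methods

We start from the rank argument of [CHLLTV26], in the form given by Li [Li26]. The number of inputs at which $f+P=1$ is the rank of multiplication by $f+P$. Suppose we can weight the monomials so that $f$ raises weight by at most $1$, while every low-degree $P$ raises it by less than $1$. Then the part of $f$ that raises weight by exactly $1$ gives a rank lower bound that does not depend on $P$.

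The new ingredient is the weight. As in [Kop11], we work with monomials over $\mathbb F_q$. For the trace of a single variable, $\mathrm{Tr}(y)=\sum_i y^{2^i}$, a variant $\sigma(u)$ of the binary digit sum is a good weight for $y^u$. For $\mathrm{Tr}(x_1\cdots x_d)$, we would like to extract a single exponent $R(\alpha)$ from the exponent vector $\alpha$ of a monomial, so that:

1. adding $u$ to every coordinate of $\alpha$ adds $u$ to $R(\alpha)$;
2. adding a power of two to one coordinate hardly changes $R(\alpha)$.

We achieve both with a *random* $R(\alpha)$, and take the weight to be $\mathbb E\,\sigma(R(\alpha))$. At each binary position, we place the $d$ exponents on the unit circle, add them up, and perturb the sum by noise of size about $\ell$. We then decode $R(\alpha)$ from the arguments of these $k$ sums. A typical sum has size $\sqrt d$, so for $\ell\le c\sqrt d$ the noise affects few digits.

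This gives correlation $q^{-3t/4}$ for a sum of $t$ independent copies of the form. Expanding a multiplicative character by Gauss sums costs only $q^{1/2}$ per copy, and Theorem B follows. Expanding in the other direction gives Theorem A.

The second part of Theorem C combines probabilistic polynomials for symmetric functions [AW15] with the classical reduction of iterated multiplication to sums of small discrete logarithms [BCH86, HV06].

## 2 Preliminaries

We put $N=q-1$ and $\Gamma=\mathbb Z/N\mathbb Z$. Logarithms are to base $2$, and $\mathbf e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$.

### 2.1 Bias and correlation

For $f:\mathbb F_2^n\to\mathbb F_2$, let
$$\mathrm{bias}(f)=|\mathbb E(-1)^{f}|,\qquad \mathrm{Corr}(f,\ell)=\max_{\deg P\le\ell}\mathrm{bias}(f+P).$$
We identify $\mathbb F_q$ with $\mathbb F_2^k$ by any basis. The degree of $P$ always means its degree over $\mathbb F_2$ in the bits. Averaging over $x_d$ first shows that
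$$\mathrm{bias}(\mathrm{Tr}_d)=1-(1-1/q)^{d-1}\le(d-1)/q.$$

### 2.2 Characters

Let $\psi(y)=(-1)^{\mathrm{Tr}(y)}$. For a nontrivial character $\chi$ of $\mathbb F_q^*$, the Gauss sum $G(\chi)=\sum_{a\ne0}\chi(a)\psi(a)$ has modulus $\sqrt q$. For $y\ne0$,
$$\chi(y)=\frac1{G(\bar\chi)}\sum_{a\ne0}\bar\chi(a)\psi(ay),\qquad \psi(y)=-\frac1N+\frac1N\sum_{\chi\ne1}G(\bar\chi)\chi(y). \tag{2}$$

### 2.3 Monomials and digits

The monomials $x^\alpha$, $\alpha\in\Gamma^D$, form a basis of the functions $(\mathbb F_q^*)^D\to\mathbb F_q$. We use two operations on exponent vectors, for $0\le i<k$:

- a *step* adds $2^i$ to one coordinate;
- a *diagonal move* adds $2^i\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

Each bit of $x_j$ has the form $\mathrm{Tr}(bx_j)=\sum_i b^{2^i}x_j^{2^i}$. Hence a polynomial of degree at most $\ell$ is a combination of monomials $x^\beta$ in which $\beta$ is a sum of at most $\ell$ steps. On the other hand,
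$$\mathrm{Tr}(ax_1\cdots x_D)=\sum_i a^{2^i}x^{2^i\mathbf 1}.$$

We represent $u\in\Gamma$ by the binary digits $u_0,\dots,u_{k-1}$ of its representative in $[0,N)$. Positions are read modulo $k$. Since $2^k=1$ in $\Gamma$, carries propagate cyclically, and multiplication by $2$ rotates the digits.

Let $\theta_i(u)\in[0,1)$ be the fractional part of $2^{k-i}u/N$. It is additive in $u$ modulo $1$. Its binary expansion is the periodic string $0.u_{i-1}u_{i-2}\cdots$, so
$$2\theta_{i+1}(u)-\theta_i(u)=u_i. \tag{3}$$

## 3 Correlation up to degree $\sqrt d$

In this section we prove Theorems A and B in the following forms.

**Theorem 3.1.** *Let $\ell\ge1$, $d\ge C\ell^2$ and $k\ge C\log(2\ell)$. Every $\mathbb F_q$-multilinear $F:(\mathbb F_q^m)^d\to\mathbb F_q$ satisfies $\mathrm{Corr}(\mathrm{Tr}\,F,\ell)\le\mathrm{bias}(\mathrm{Tr}\,F)+3/q$.*

**Theorem 3.2.** *There is an absolute integer $C_0$ with the following property. Let $\ell\ge 1$, $D=C_0\ell^2$ and $k\ge C\log(2\ell)$. For all $d\ge1$, all $\chi\ne1$ and all $P$ of degree at most $\ell$,*
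$$\Big|\mathop{\mathbb E}_{x\in(\mathbb F_q^*)^d}\chi(x_1\cdots x_d)(-1)^{P(x)}\Big|\le q^{-d/(4D)}.$$

Both theorems rest on a weight function for monomials.

**Definition 3.3.** A function $w:\Gamma^D\to\mathbb R$ is *$\ell$-admissible* if every step raises $w$ by less than $1/\ell$, and every diagonal move raises $w$ by at most $1$. A diagonal move is *tight* if it raises $w$ by exactly $1$. For $a\in\mathbb F_q^*$, define a linear map by
$$T_a\,x^\alpha=\sum_{i:\ \alpha\to\alpha+2^i\mathbf 1\text{ is tight}}a^{2^i}x^{\alpha+2^i\mathbf 1}.$$
We say that $w$ has *defect at most $\delta$* if $\operatorname{rank}T_a\ge(1-\delta)N^D/2$ for every $a\neq 0$.

The next lemma is the criterion of [Li26], adapted to our basis. We include its proof for completeness.

**Lemma 3.4.** *Suppose $\Gamma^D$ has an $\ell$-admissible weight of defect at most $\delta$. Then for all $a_1,\dots,a_t\in\mathbb F_q^*$ and all $P$ of degree at most $\ell$,*
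$$\Big|\mathop{\mathbb E}_{x\in(\mathbb F_q^*)^{tD}}(-1)^{P(x)}\prod_{s=1}^t\psi(a_sx_{s,1}\cdots x_{s,D})\Big|\le\delta^t.$$

The main work is in the following theorem.

**Theorem 3.5.** *If $D=C_0\ell^2$ and $k\ge C\log(2\ell)$, then $\Gamma^D$ has an $\ell$-admissible weight of defect at most $q^{-3/4}$.*

We first deduce Theorems 3.1 and 3.2, then prove Lemma 3.4, and then construct the weight.

### 3.1 Proofs of Theorems 3.1 and 3.2

*Proof of Theorem 3.2.* Let $\varepsilon$ be the left-hand side. Take $D$ independent copies $x^{(1)},\dots,x^{(D)}$ of $x$, and put
$$Q=\sum_jP(x^{(j)}),\qquad y_s=\prod_jx^{(j)}_s\quad(1\le s\le d).$$
Then $\deg Q\le\ell$ and
$$\varepsilon^D=\Big|\mathbb E\,(-1)^Q\prod_{s=1}^d\chi(y_s)\Big|.$$
Expand each $\chi(y_s)$ by (2), and apply Lemma 3.4 and Theorem 3.5 to each of the $N^d$ terms. This gives $\varepsilon^D\le(N/\sqrt q)^dq^{-3d/4}\le q^{-d/4}$. ∎

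*Proof of Theorem 3.1.* Choose $C$ so that $d\ge6D$. Let $x\in(\mathbb F_q^m)^d$ and $\lambda\in(\mathbb F_q^*)^d$ be uniform and independent. Then $\lambda x=(\lambda_1x_1,\dots,\lambda_dx_d)$ is uniform, and $F(\lambda x)=F(x)\lambda_1\cdots\lambda_d$.

Let $\deg P\le\ell$, and fix $x$ with $F(x)\ne0$. The function $P(\lambda x)$ has degree at most $\ell$ in the bits of $\lambda$. By (2) and Theorem 3.2,
$$\big|\mathbb E_\lambda\,\psi(F(\lambda x))(-1)^{P(\lambda x)}\big|\le\frac1N+\sqrt q\cdot q^{-3/2}=\frac1N+\frac1q.$$
When $P=0$, this expectation is exactly $-1/N$.

Let $p=\Pr[F(x)=0]$. We have $p\ge1/q$, because $F$ is linear in its last argument. Therefore
$$\mathrm{bias}(\mathrm{Tr}\,F)=p-\frac{1-p}N,\qquad \mathrm{Corr}(\mathrm{Tr}\,F,\ell)\le p+\frac{1-p}N+\frac1q.$$
The theorem follows, since $(1-p)/N\le1/q$. ∎

### 3.2 Proof of Lemma 3.4

Let $V$ be the space of functions $(\mathbb F_q^*)^D\to\mathbb F_q$, and let $M$ be multiplication by $\mathrm{Tr}(ax_1\cdots x_D)$. The part of $M^2$ that raises weight by exactly $2$ is $T_a^2$. Since $M^2=M$, we get $T_a^2=0$.

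Hence $V=V'_a\oplus V''_a$, where $T_a$ vanishes on $V''_a$ and is a direct sum of $2\times2$ nilpotent Jordan blocks on $V'_a$. By hypothesis, $\dim V''_a\le\delta N^D$. Transposing each block gives a map $H$ on $V'_a$ with $T_aH+HT_a=I$.

On $V^{\otimes t}$, let $T$ be the sum over $s$ of $T_{a_s}$ acting on the $s$th factor. The decompositions above split $V^{\otimes t}$ into $2^t$ summands, each invariant under $T$. Consider a summand that has a factor $V'_{a_s}$, and let $H$ act on that factor. The other terms of $T$ commute with $H$, so in characteristic two $TH+HT=I$. Thus the rank of $T$ on this summand is at least half its dimension. It follows that
$$\operatorname{rank}T\ge(1-\delta^t)N^{tD}/2.$$

Give a monomial of $V^{\otimes t}$ the sum of the weights of its $t$ factors, and let
$$h=P+\sum_s\mathrm{Tr}(a_sx_{s,1}\cdots x_{s,D}).$$
Multiplication by $P$ raises weight by less than $1$. So multiplication by $h$ raises weight by at most $1$, and the part that raises it by exactly $1$ is $T$.

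For each weight $v$, choose a maximal nonsingular minor of $T$ from weight $v$ to weight $v+1$. These minors are the diagonal blocks of a block triangular submatrix of multiplication by $h$. Hence multiplication by $h$ has rank at least $\operatorname{rank}T$.

This rank is the number of points at which $h=1$. The same argument applies to $h+1$. So $h$ takes each of its two values with probability at least $(1-\delta^t)/2$. ∎

### 3.3 A weight for a single exponent

From now on $k\ge64$. Split the positions $0,\dots,k-1$ into $\lfloor k/32\rfloor$ intervals, each of length between $32$ and $63$. We call these intervals *windows*.

In a window of length $g$, the digits of $u\in\Gamma$ spell a *value* $v\in[0,2^g)$. We call this value

- *low* if $0<v<2^{g-1}-1$;
- *high* if $2^{g-1}<v<2^g-1$;
- *neutral* if $v\in\{0,\,2^{g-1}-1,\,2^{g-1},\,2^g-1\}$.

Adding $2^{g-1}$ is a bijection from the low values to the high values. Give low, neutral and high values the scores $0$, $\frac12$ and $1$ respectively. Let $\sigma(u)$ be the sum of the scores of all windows of $u$. The two constant strings, which both represent $0$ in $\Gamma$, have the same total score.

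**Claim 3.6.** *For all $u$ and $i$, we have $-\frac32\le\sigma(u+2^i)-\sigma(u)\le1$. The difference equals $1$ exactly when the addition takes the window containing $i$ from low to high, with no carry out of that window.*

*Proof.* This is clear if there is no carry out of the window. Otherwise, the value of the window passes from at least $2^{g-1}$ to less than $2^{g-1}$, so its score changes by an amount in $[-1,0]$.

The carry then turns some all-ones windows into zero windows, which does not change their scores. It stops by adding $1$ to a window that is not all ones, possibly the original one. Consecutive values have scores differing by at most $\frac12$. So the total change lies in $[-\frac32,\frac12]$. ∎

### 3.4 A weight for exponent vectors

In this subsection $D\ge2$ and $\ell\ge1$ are arbitrary, and $\rho=13\ell$.

Given real numbers $\varphi_0,\dots,\varphi_{k-1}$, put $\varphi_k=\varphi_0$ and define
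$$U(\varphi)=\sum_{i=0}^{k-1}n_i2^i\in\Gamma,\qquad n_i=\lfloor2\varphi_{i+1}-\varphi_i+\tfrac12\rfloor.$$
Adding $1$ to $\varphi_i$ adds $2$ to $n_{i-1}$ and subtracts $1$ from $n_i$. This does not change $U$, so $U$ depends only on $\varphi$ modulo $1$. By (3),
$$U(\varphi+\theta(u))=U(\varphi)+u. \tag{4}$$

For $\alpha\in\Gamma^D$, let
$$Z_i(\alpha)=\sum_{j=1}^D\mathbf e(\theta_i(\alpha_j)).$$
Let $\xi_0,\dots,\xi_{k-1}$ be independent and uniform in the complex disc of radius $\rho$ about $0$. Define
$$R(\alpha)=U(\varphi)\ \text{ with }\ \varphi_i=\frac{\arg(Z_i(\alpha)+\xi_i)}{2\pi},\qquad w(\alpha)=\mathbb E\,\sigma(R(\alpha)).$$
Let $B(\alpha)\subseteq\Gamma$ be the support of $R(\alpha)$.

We have $Z_i(\alpha+u\mathbf 1)=\mathbf e(\theta_i(u))Z_i(\alpha)$, and the noise is invariant under rotation. So (4) gives
$$R(\alpha+u\mathbf 1)\ \text{ has the same distribution as }\ R(\alpha)+u. \tag{5}$$

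**Lemma 3.7.** *The weight $w$ is $\ell$-admissible.*

*Proof.* By (5) and Claim 3.6,
$$w(\alpha+2^i\mathbf 1)-w(\alpha)=\mathbb E\big[\sigma(R(\alpha)+2^i)-\sigma(R(\alpha))\big]\le1. \tag{6}$$

Now consider a step, which adds a power of two to some $\alpha_j$. The $k$ numbers $\theta_i(\alpha_j)$ change, modulo $1$, by $1/N,2/N,\dots,2^{k-1}/N$ in some order. These amounts sum to $1$. So the $Z_i$ move by a total distance of at most $2\pi$.

Translating a disc of radius $\rho$ by a distance $\Delta$ changes its uniform distribution by at most $2\Delta/(\pi\rho)$ in total variation. We can therefore couple the old and new phases so that the expected number of $\varphi_i$ that differ is at most $4/\rho$.

When a single $\varphi_i$ changes, we may assume that it changes by at most $\frac12$. Then $n_{i-1}$ and $n_i$ each change by at most $1$. By Claim 3.6, $\sigma(U(\varphi))$ changes by at most $3$. Hence the step changes $w$ by at most $12/\rho<1/\ell$. ∎

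Call a window *active* for $\alpha$ if all $u\in B(\alpha)$ have the same value in it, and this value is not neutral.

**Lemma 3.8.** *The defect of $w$ is at most the fraction of $\alpha\in\Gamma^D$ that have no active window.*

*Proof.* By (6) and Claim 3.6, the move $\alpha\to\alpha+2^i\mathbf 1$ is tight exactly when, for every $u\in B(\alpha)$, adding $2^i$ takes the window of $i$ from low to high without a carry out. Such a move adds the same constant to this window for every $u$, and leaves the other windows alone. So tight moves preserve the set of active windows.

Call $\alpha$ a *source* if its first active window is low, and a *target* if its first active window is high. For a source $\alpha$, let $v(\alpha)$ be the value of this window. Let $\alpha^+=\alpha+2^i\mathbf 1$, where $i$ is the top position of the window. The move $\alpha\to\alpha^+$ is tight, and it defines a bijection from sources to targets. So exactly half of the vectors that have an active window are sources.

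It remains to show that the submatrix of $T_a$ from sources to targets is nonsingular. Suppose that a tight move takes a source $\alpha$ to a target $\beta^+$. Both have the same first active window, of length $g$ say, and the move must take place in that window. Therefore
$$v(\beta)+2^{g-1}=v(\alpha)+2^{r}\quad\text{for some } r\le g-1.$$
Hence $v(\beta)\le v(\alpha)$. Equality forces $r=g-1$, and so $\beta=\alpha$. When the sources are sorted by $v$, the submatrix is thus triangular. Its diagonal entries are powers of $a$, which are nonzero. ∎

### 3.5 Proof of Theorem 3.5

It remains to show that almost every $\alpha$ has an active window.

Call a position $i$ *firm* for $\alpha$ if
$$z'^{\,2}\,\bar z\notin(-\infty,0]\quad\text{whenever }|z-Z_i(\alpha)|\le\rho\text{ and }|z'-Z_{i+1}(\alpha)|\le\rho.$$
Otherwise, call it *soft*. A window is *clean* if all its positions are firm. A value of a window of length $g$ is *ordinary* if it is not neutral and is neither $1$ nor $2^g-2$. Exactly six values are not ordinary.

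**Claim 3.9.** *For each $\alpha$ there is $u^*\in\Gamma$ such that the following hold for every $u\in\Gamma$.*

1. *Let $b'\ne b$ be windows in which $u^*+u$ is ordinary. If all windows from $b'$ cyclically upwards to $b$, inclusive, are clean for $\alpha$, then $b$ is active for $\alpha+u\mathbf 1$.*
2. *If $\alpha$ has no soft position, then every window in which $u^*+u$ is ordinary is active for $\alpha+u\mathbf 1$.*

*Proof.* Let $\varphi^*_i=\arg Z_i(\alpha)/2\pi$, chosen arbitrarily if $Z_i(\alpha)=0$. Put $u^*=U(\varphi^*)$. Represent each noisy phase $\varphi_i$ by a real number within $\frac12$ of $\varphi_i^*$. Then each $n_i$ differs from its value at $\varphi^*$ by at most $2$.

Suppose $i$ is firm. Then both discs in the definition avoid $0$, so $\varphi_i$ and $\varphi_{i+1}$ vary continuously over them. Moreover, $2\varphi_{i+1}-\varphi_i+\frac12$ is never an integer. So $n_i$ is constant. Writing $y=u^*+u$, we get from (5) that
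$$B(\alpha+u\mathbf 1)\subseteq\Big\{y+\sum_{i\text{ soft}}\delta_i2^i:\ \delta_i\in\mathbb Z,\ |\delta_i|\le2\Big\}.$$
This proves part 2.

For part 1, rotate the digits so that $b$ is the top window, and let $p$ be the lowest position of $b'$. All soft positions are now below $p$, so $|\sum\delta_i2^i|<2^{p+1}$. Adding this integer to $y$ changes $\lfloor y/2^p\rfloor$ by at most $2$. The value of $b'$ is ordinary, so this change stays within $b'$. The value of $b$ is therefore unchanged, and $b$ is active. ∎

Next we give a sufficient condition for firmness that can be checked by revealing the digits of $\alpha_1,\dots,\alpha_D$ one position at a time.

For $0\le i\le k$, let $\theta'_i(u)=0.u_{i-1}\cdots u_0$ be the truncation of $\theta_i(u)$, and put $W_i=\sum_j\mathbf e(\theta'_i(\alpha_j))$. Then $W_i$ depends only on the digits below position $i$, and
$$|W_i-Z_i|\le2\pi D2^{-i}\le\rho\quad\text{for }i\ge\log D. \tag{7}$$
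Choose a unit complex number $\zeta_i$, depending only on $W_i$, with $W_i=|W_i|\zeta_i^2$. Put $Y_i=\mathrm{Re}(W_{i+1}\bar\zeta_i)$. Given parameters $\tau>0$ and $K\ge1$, call the position $i\in\{0,\dots,k-1\}$ *good* if
$$|Y_i|\ge\tau\quad\text{and}\quad|W_{i+1}|\le K\tau.$$

**Claim 3.10.** *Suppose $\tau>6K\rho$ and $i\ge\log D$. If $i-1$ and $i$ are good, then $i$ is firm.*

*Proof.* Let $z,z'$ be as in the definition of firmness. By (7), they lie within $2\rho$ of $W_i$ and $W_{i+1}$ respectively. Since $|W_i|\ge|Y_{i-1}|\ge\tau$, we have $z\ne0$ and $\big|z/|z|-\zeta_i^2\big|\le4\rho/\tau$.

One of the square roots $\zeta$ of $z/|z|$ therefore satisfies $|\zeta-\zeta_i|\le4\rho/\tau$. It follows that
$$|\mathrm{Re}(z'\bar\zeta)|\ge|Y_i|-|W_{i+1}|\cdot\frac{4\rho}\tau-2\rho\ge\tau-6K\rho>0.$$
Hence $z'^{\,2}\bar z=|z|(z'\bar\zeta)^2$ does not lie in $(-\infty,0]$. ∎

To estimate the probability of an event that depends only on which positions are good, we let all $kD$ digits be independent uniform bits. The uniform distribution on $\Gamma^D$ is obtained by conditioning on no string being all ones. When $D\le N$, this increases probabilities by a factor of at most $(q/N)^D\le3$.

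Condition on the digits below position $i$, and put $z_j=\mathbf e(\theta'_i(\alpha_j)/2)$. Then $W_{i+1}=\sum_j\pm z_j$, where the signs are given by the digits at position $i$. Since $\sum_jz_j^2=W_i$,
$$\sum_j\big(\mathrm{Re}\,z_j\bar\zeta_i\big)^2=\frac D2+\frac12\mathrm{Re}(W_i\bar\zeta_i^{\,2})=\frac{D+|W_i|}2\ge\frac D2. \tag{8}$$
So Lemma A.1 of the appendix applies, whatever the lower digits are.

*Proof of Theorem 3.5.* Set
$$\gamma=1/5000,\qquad \eta=4^{-1/\gamma}/7,\qquad \tau=\eta\sqrt D,\qquad K=\eta^{-2}.$$
Take any integer $C_0>(78/\eta^3)^2$. Then $\tau>6K\rho$. Take $C$ large enough that $\lceil\log D\rceil\le k/2600$.

By Lemma A.1(1), each position fails to be good with conditional probability at most $7\eta$. So, for uniform $\alpha\in\Gamma^D$, the probability that at least $\gamma k$ positions fail is at most
$$3\cdot2^k(7\eta)^{\gamma k}=3\cdot2^{-k}.$$
For every other $\alpha$, Claim 3.10 bounds the number $s$ of soft positions by
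$$s\le\lceil\log D\rceil+2\gamma k\le k/1260.$$

Fix such an $\alpha$, and suppose that $\alpha+u\mathbf 1$ has no active window. We claim that $u^*+u$ has at most $2s$ ordinary windows. For $s=0$, this is Claim 3.9(2). For $s\ge1$, at most $s$ windows are not clean, and the clean windows form at most $s$ cyclic runs. By Claim 3.9(1), each run contains at most one ordinary window.

To specify $u^*+u$, we first say for each window whether it is ordinary and, if not, which of the six other values it has. We then give the values of the ordinary windows. So the number of such $u$ is at most
$$7^{k/32}\cdot2^{63\cdot2s}\le2^{0.19k}.$$

If $\alpha$ and $u$ are uniform and independent, then $\alpha+u\mathbf 1$ is uniform. Hence the fraction of vectors with no active window is at most
$$3\cdot2^{-k}+2^{0.19k}/N\le2^{-3k/4}.$$
Lemmas 3.7 and 3.8 complete the proof. ∎

## 4 Correlation above degree $\sqrt d$

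In this section we prove Theorem C. The weight of Section 3 continues to give nontrivial bounds up to degree about $\sqrt{d\log k}$. Slightly above that degree, the product can be approximated.

### 4.1 An upper bound

**Theorem 4.1.** *If $k\ge C\log d$ and $\sqrt d\le\ell<d$, then $\mathrm{Corr}(\mathrm{Tr}_d,\ell)\le6\exp(-k\,e^{-C\ell^2/d})$.*

*Proof.* Let $K$ be the constant of Lemma A.1(2), and put $\tau=79K\ell$ and $\lambda=\tau/\sqrt d$. If $\lambda>\sqrt d/18$, then $\ell^2/d=\Omega(d)$. In that case the theorem follows from (1), because $\mathrm{bias}(\mathrm{Tr}_d)\le2^{-k/2}$.

Otherwise, use the weight of Section 3.4 with $D=d$. We have $\tau>6K\rho$. By (8) and Lemma A.1(2), each position is good with conditional probability at least $p=e^{-O(\ell^2/d)}$.

Choose at least $k/400$ disjoint triples of consecutive windows, all above position $k/2$. Given the lower digits, all positions of a triple are good with probability at least $p'=p^{189}$. When this happens, Claim 3.10 shows that the upper two windows of the triple are clean. By the Chernoff bound, a uniform $\alpha\in\Gamma^d$ therefore has at least $kp'/800$ disjoint pairs of adjacent clean windows, except with probability at most $3e^{-kp'/3200}$.

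Fix such an $\alpha$. For a uniform $k$-bit string, each pair consists of two ordinary windows with probability at least $\frac12$, independently of the other pairs. By Claim 3.9(1), the fraction of $u\in\Gamma$ for which $\alpha+u\mathbf 1$ has no active window is at most $2\cdot2^{-kp'/800}$.

Now apply Lemma 3.8 and Lemma 3.4 with $t=1$. Inputs with some $x_j=0$ have probability at most $d/q$. So
$$\mathrm{Corr}(\mathrm{Tr}_d,\ell)\le3e^{-kp'/3200}+2\cdot2^{-kp'/800}+d/q.$$
Since $\ell^2/d\ge1$, this gives the stated bound when $C$ is large enough. ∎

### 4.2 Approximating the product

We use the following theorem of Alman and Williams [AW15]. For every symmetric function $h:\{0,1\}^d\to\{0,1\}$ and every $0<\varepsilon<1/2$, there is a random polynomial over $\mathbb F_2$, of degree $O(\sqrt{d\log(1/\varepsilon)})$, that agrees with $h$ at each fixed input with probability at least $1-\varepsilon$.

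**Theorem 4.2.** *Let $d\ge2$ and $0<\varepsilon<1/2$. There is a random map $\Pi:\mathbb F_q^d\to\mathbb F_q$, whose output bits have degree $O(\log^2d\sqrt{d\log(kd/\varepsilon)})$, such that $\Pr[\Pi(x)\ne x_1\cdots x_d]\le\varepsilon$ for every $x$.*

Taking the trace and fixing the randomness gives part 2 of Theorem C.

*Proof.* We may assume that $\log(kd/\varepsilon)\le d$, since the product itself has degree $d$.

We first pass to a small field. Write $\mathbb F_q=\mathbb F_2[\omega]$ and $x_j=X_j(\omega)$, where $X_j\in\mathbb F_2[T]$ has degree less than $k$. Let $k'=\lceil\log(kd)\rceil$, and fix $kd$ distinct points of $\mathbb F_{2^{k'}}$. Evaluation at these points is an injective $\mathbb F_2$-linear map on polynomials of degree less than $kd$, and $X_1\cdots X_d$ is such a polynomial. So $x_1\cdots x_d$ is an $\mathbb F_2$-linear function of $kd$ products in $\mathbb F_{2^{k'}}$. The $j$th factor of each product is an $\mathbb F_2$-linear function of $x_j$.

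Apply this reduction a second time. It now suffices to approximate $M=kd\cdot k'd$ products $y_1\cdots y_d$ in $\mathbb F_{2^r}$, where $r=\lceil\log(k'd)\rceil=O(\log d)$.

Describe $y\in\mathbb F_{2^r}$ by $r+1$ bits: one bit says whether $y=0$, and the others give its discrete logarithm to a fixed generator (taken to be $0$ if $y=0$). Each of these bits has degree at most $r$ in $y$. For $0\le b\le r$, let $s_b$ be the number of $j$ for which bit $b$ in the description of $y_j$ is $1$.

The counts $s_0,\dots,s_r$ determine $y_1\cdots y_d$. So each bit of this product is a sum of terms of the form $\prod_{b=0}^r\mathbb 1[s_b=v_b]$.

Over all $M$ products, at most $L=M(r+1)(d+1)$ different indicators occur. Each is a symmetric function of $d$ bits. Replace each by an Alman–Williams polynomial with error $\varepsilon/L$. The total error is at most $\varepsilon$, and the degree is
$$r(r+1)\cdot O\big(\sqrt{d\log(L/\varepsilon)}\big)=O\big(\log^2d\sqrt{d\log(kd/\varepsilon)}\big).\qquad∎$$

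**Remark 4.3.** This also shows that Theorem B is nearly tight for $d\ge\ell^2$. Split the variables into groups of size at most $d'=\max\{1,\lfloor c\ell^2/\log^5(k\ell)\rfloor\}$. In each group, Theorem 4.2 gives a map $\Pi$ of degree at most $\ell$ that equals the product $y$ of the group on three quarters of the nonzero inputs. (For a group of size one, take $\Pi$ to be the identity.)

With the convention $\chi(0)=0$, we get $|\mathbb E\,\chi(y)\bar\chi(\Pi)|\ge\frac12$. The first identity in (2) also holds at $0$. So for some $a$, the polynomial $\mathrm{Tr}(a\Pi)$ has correlation at least $1/(2\sqrt q)\ge1/q$ with $\chi(y)$. The sum of these polynomials over all groups has correlation at least $q^{-\lceil d/d'\rceil}$ with $\chi(x_1\cdots x_d)$.

## A Sums with random signs

**Lemma A.1.** *Let $z_1,\dots,z_D,\zeta$ be unit complex numbers with $\sum_j(\mathrm{Re}\,z_j\bar\zeta)^2\ge D/2$. Let $W=\sum_j\pm z_j$ with independent uniform signs, and let $Y=\mathrm{Re}(W\bar\zeta)$.*

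1. *If $D^{-1/2}\le\eta\le1$, then*
$$\Pr\big[|Y|\ge\eta\sqrt D\text{ and }|W|\le\sqrt D/\eta\big]\ge1-7\eta.$$
2. *There are absolute constants $K\ge1$ and $C$ such that, for $1\le\lambda\le\sqrt D/18$,*
$$\Pr\big[|Y|\ge\lambda\sqrt D\text{ and }|W|\le K\lambda\sqrt D\big]\ge e^{-C\lambda^2}.$$

*Proof.* Write $Y=\sum_j\pm c_j$, where $|c_j|\le1$ and $\sum_jc_j^2\ge D/2$. At least $D/3$ of the coefficients satisfy $|c_j|\ge\frac12$. Call these coefficients *large*.

For part 1, we use Erdős's lemma [Erd45]: a random signed sum of $r$ reals, each of absolute value at least $\frac12$, lies in a given half-open interval of length $1$ with probability at most $\binom r{\lfloor r/2\rfloor}2^{-r}\le r^{-1/2}$. Conditioning on the signs of the coefficients that are not large, we get
$$\Pr[|Y|<\eta\sqrt D]\le(2\eta\sqrt D+1)\sqrt{3/D}\le6\eta.$$
Since $\mathbb E|W|^2=D$, we also have $\Pr[|W|>\sqrt D/\eta]\le\eta^2\le\eta$.

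For part 2, let $L=\lceil96\lambda^2\rceil$, so that $L\le D/3$. Split the large coefficients into $L$ groups, each of size at least $D/(6L)$. The signed sum $S$ of a group has variance $v\ge D/(24L)$, and $\mathbb ES^4\le3v^2$. By the Paley–Zygmund inequality and symmetry, $\Pr[S\ge\sqrt v/2]\ge3/32$.

The remaining terms have a nonnegative sum with probability at least $\frac12$. When all these independent events occur, $Y\ge\sqrt{LD/96}\ge\lambda\sqrt D$. So, for an absolute constant $C_1$,
$$\Pr[Y\ge\lambda\sqrt D]\ge\tfrac12(3/32)^L\ge e^{-C_1\lambda^2}.$$

Finally, Hoeffding's inequality, applied to the real and imaginary parts of $W$, gives $\Pr[|W|>K\lambda\sqrt D]\le4e^{-K^2\lambda^2/4}$. For a large enough absolute constant $K$, this is at most $\frac12e^{-C_1\lambda^2}$. Subtracting the two estimates proves part 2. ∎
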